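# Self-referenced Hong-Ou-Mandel test to certify the fidelity of mixed states emitted from a quantum key distribution transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Security proofs for quantum key distribution (QKD) with imperfect transmitters need a lower bound on the fidelity between the emitted states. Hong-Ou-Mandel (HOM) visibilities give a useful bound only for nearly pure pulses. At the visibility of 0.3 recently reported for a gain-switched transmitter, they cannot exclude that 22% of the photons reveal the setting. We introduce an interference test that removes the purity requirement. Two test pulses are compared with each other and with $m$ reference pulses from the same transmitter, and the counts are combined into a score. We prove that the mean score is an upper bound on the infidelity for every mixture of coherent pulses, in any number of modes and at any level of shot noise. As the reference pulses become more numerous and brighter, the bound approaches at most twice the true infidelity. Confidence bounds for finite data are derived. For Gaussian jitter, the limiting bound decreases exponentially with $m$. In a jitter model with visibility 0.3, forty reference pulses lower it from 0.225 to below $10^{-4}$. The test uses delay interferometers and the light available before the final attenuator, and it needs no reference laser or mode-selective optics.

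## 1. Introduction

The decoy-state BB84 protocol [1,2] is the basis of most deployed QKD systems. A real transmitter may imprint its settings on the spectrum, timing or other properties of its pulses. Security proofs can accommodate such side channels if they are given a bound on the fidelity between the emitted states [3–7]. Obtaining this bound by measurement is therefore a central task in certifying a transmitter.

HOM interference [8] is attractive for this task because it responds to all degrees of freedom at once. Duplinskiy and Sych [9] converted the visibility $V$ into a single-photon fidelity $\sqrt{2V}$, which remains a lower bound for mixed states [10]. They obtained keys for $V$ between 0.47 and the ideal value 0.5. They also pointed out that harmless jitter lowers $V$ and is then counted as leakage.

Tajima, Tomita and Okamoto [11] proposed comparing the visibilities for different settings instead. They found $V\approx0.3$ for all the pairs they tested and concluded that modulation did not compromise indistinguishability. That comparison does not give a number that a security proof can use.

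Other methods do not fill this gap. Multiphoton interference measures higher traces of the states [12], but the Gram-matrix tomography built on it has an error floor set by the impurity [13]. General fidelity tests [14,15] work in a known finite dimension and need far more general measurements.

In this article, we construct a test that certifies the fidelity of mixed pulses by two-beam interference alone. Reweighting a collision test by reference samples is an idea from statistics [16,17], and the quadratic form we use is a regularized version of the Bures $\chi^2$ of Ref. [14]. What is new is that the reweighted statistic, with two measurable corrections, is an upper bound on the infidelity of every source. The bound holds with noisy overlaps and is tight within a factor of two.

Section 2 shows the limitation of the two-pulse test and derives the bound. Section 3 describes the measurement. Section 4 treats tightness, finite data, jitter and the use of the bound in BB84. Section 5 discusses the scope, and Section 6 concludes. The work is theoretical, and no experiment or simulation is reported.

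## 2. Theory

### 2.1 States and figure of merit

We assume that, given the settings, the pulses are independent, phase-randomized coherent states of bounded energy. The amplitude $\alpha$ of a pulse is a random vector in a separable mode space that includes the encoded degree of freedom. Its distribution is unknown and may depend on the setting in any way.

The $n$-photon component of the emitted state is

$$
\omega^{(n)}=\mathbb E\,|v\rangle\langle v|,\qquad v=\sqrt{\chi/n!}\;\alpha^{\otimes n}, \tag{1}
$$

where $\chi\in[0,1]$ is any random variable with conditional mean $e^{-\|\alpha\|^2}$. We rescale $v$ by a known constant so that $\|v\|\le1$.

Let a label $\xi=\pm1$ denote the two preparations to be compared, for example the X and Y bases with random bit values. Write $\rho$ and $\sigma$ for the corresponding operators $\mathbb E|v\rangle\langle v|$, and define

$$
\tau=\frac{\rho+\sigma}{2},\qquad \Delta=\rho-\sigma,\qquad D=\operatorname{Tr}\tau-F,\qquad F=\|\sqrt\rho\sqrt\sigma\|_1 . \tag{2}
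$$

For normalized states, $D=1-F$ is the infidelity. Appendix A shows that

$$
D\le\sup_{\|H\|\le1}\left[\operatorname{Tr}H\Delta-\operatorname{Tr}H^2\tau\right],\qquad
\sup_{H}\left[\operatorname{Tr}H\Delta-\operatorname{Tr}H^2\tau\right]\le2D, \tag{3}
$$

where $H$ is bounded and Hermitian.

### 2.2 Limitation of the two-pulse HOM test

For weak pulses of equal intensity and normalized single-photon states, the visibility is $V_{+-}=\operatorname{Tr}(\rho\sigma)/2$ [9,11]. Hence

$$
\|\Delta\|_2^2=2(V_{++}+V_{--}-2V_{+-}). \tag{4}
$$

Exactly equal visibilities imply $\rho=\sigma$. Approximately equal visibilities do not imply that $D$ is small.

To see this, take orthonormal modes $e_0,\dots,e_d$ with $d$ even, and signs $\varsigma_{2j}=-\varsigma_{2j-1}$. Let a pulse occupy $e_0$ with probability $a$, and $e_k$ ($k\ge1$) with probability

$$
(1-a)(1+\xi\theta\varsigma_k)/d,\qquad 0\le\theta\le1. \tag{5}
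$$

Then $D=(1-a)(1-\sqrt{1-\theta^2})$.

For $\theta=1$, a fraction $1-a$ of the photons reveals $\xi$ with certainty, yet all visibilities lie within $1/d$ of $a^2/2$. Visibilities equal to 0.3 within any finite precision are therefore compatible with $D=1-\sqrt{0.6}\approx0.225$.

The same family limits more general tests. Call a test *mode-blind* if it measures blocks of at most $M$ pulses separately, and if its statistics are unchanged when one mode unitary acts on a whole block.

**Result 1.** A mode-blind test that distinguishes the source (5) with infidelity $D>0$ from the source with $\theta=0$, with error probability at most $1/3$ in each case, needs at least $d/(18M^2D^2)$ blocks. This holds at any pulse brightness.

The proof is in Appendix B. A useful test must therefore establish from the data that the light does not spread over many rarely occupied modes.

### 2.3 HOM test with reference pulses

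Take $m$ independent reference pulses $v_1,\dots,v_m$. Let $A$ be the operator with columns $v_j/\sqrt m$, and put

$$
S=AA^\dagger,\qquad \Gamma=A^\dagger A .
$$

The reference settings are either random or balanced, so that $\mathbb ES=\tau$. The matrix $\Gamma$ contains only overlaps between pulses.

Fix parameters $0<u\le t\le1$ and $\delta\ge0$. Let $\Gamma'$ be any Hermitian estimate of $\Gamma$, and diagonalize the positive part of $\Gamma'+\delta$ as $U\operatorname{diag}(s_j)U^\dagger$. Let $a_j$ be the columns of $AU$, so that $\sum_j|a_j\rangle\langle a_j|=S$. Define

$$
c_j=\frac1{s_j+u},\quad p_j=s_jc_j,\quad \ell_j=1+2tc_j,\quad h_j=\ell_js_j,\quad
\phi_{ij}=\frac{s_i+2tp_j}{h_i+h_j}, \tag{6}
$$

with $\phi_{ij}=1/2$ if $h_i+h_j=0$. These coefficients satisfy $\phi_{ij}\ge0$ and $\phi_{ij}+\phi_{ji}=1$. Next set

$$
\Pi=\sum_jc_j|a_j\rangle\langle a_j|,\qquad Q=1-\Pi,\qquad
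b_j(Y)=c_jYa_j-\sum_i\phi_{ij}c_ic_j\langle a_i|Y|a_j\rangle\,a_i \tag{7}
$$

for a Hermitian operator $Y$. When $\Gamma'$ is accurate, $\Pi$ is a smoothed projector onto the span of the references. The quantity to be measured is

$$
W=\sum_j\frac{\|b_j(\Delta)\|^2}{\ell_j}+2t\operatorname{Tr}\Pi+2\operatorname{Tr}Q\tau Q . \tag{8}
$$

The first term is a version of the HOM signal (4) in which weakly occupied modes receive more weight. The second is the cost of limiting that weight. The third counts the light that the references fail to reproduce.

**Result 2.** For every source of Section 2.1, every $m,t,u,\delta$ and every estimate $\Gamma'$,

$$
D\le\mathbb E\,W. \tag{9}
$$

*Proof.* Write $b_j=b_j(\Delta)$. Because $\phi_{ij}+\phi_{ji}=1$,

$$
\sum_j\big(|b_j\rangle\langle a_j|+|a_j\rangle\langle b_j|\big)=\Delta\Pi+\Pi\Delta-\Pi\Delta\Pi=\Delta-Q\Delta Q .
$$

Fix a Hermitian $H$ with $\|H\|\le1$. Then $\operatorname{Tr}HQ\Delta Q\le\operatorname{Tr}Q(\rho+\sigma)Q$, and

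$$
2\operatorname{Re}\langle Ha_j|b_j\rangle\le\ell_j\|Ha_j\|^2+\|b_j\|^2/\ell_j .
$$

Since $\Pi\ge0$,

$$
\sum_j\ell_j\|Ha_j\|^2=\operatorname{Tr}H^2S+2t\operatorname{Tr}H^2\Pi\le\operatorname{Tr}H^2S+2t\operatorname{Tr}\Pi .
$$

Combining these relations gives $\operatorname{Tr}H\Delta-\operatorname{Tr}H^2S\le W$ for every realization. We average using $\mathbb ES=\tau$, take the supremum over $H$, and apply Eq. (3). ∎

The proof does not require the references to be representative or $\Gamma'$ to be accurate.

## 3. Measurement scheme

The test uses light tapped before the final attenuator, whose amplitude is a known multiple of $\alpha$. We assume that the attenuator, delay lines and detectors are calibrated and act equally on all emitted modes.

A portion of each of two pulses is sent to a $90^\circ$ optical hybrid. Its four outputs give independent Poisson counts $N_k$ with means $(\Lambda/4)\|\alpha+i^k\alpha'\|^2$, where $\Lambda$ measures the brightness. The readout

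$$
\Lambda^{-1}\sum_{k=0}^3i^{-k}N_k \tag{10}
$$

has mean $\langle\alpha|\alpha'\rangle$ and variance $(\|\alpha\|^2+\|\alpha'\|^2)/\Lambda$. A direct count estimates $\|\alpha\|^2$.

A separate monitor count $N_{\rm mon}$ with mean $B\|\alpha\|^2$, where $B\ge1$, supplies the weight $\chi=(1-1/B)^{N_{\rm mon}}$ of Eq. (1). A product of $n$ independent readouts estimates $\langle\alpha|\alpha'\rangle^n$.

Thus all overlaps of the vectors $v$ can be read without bias. Given the vectors, readouts from different portions of the light are independent. Let $\nu^2$ bound their variances, and call the limit $\nu=0$ *exact readout*.

One block contains the $m$ references and two test pulses $v,w$, which have independent uniform labels $\xi,\xi'$. Interferometers with delays of $1,\dots,m+1$ pulse intervals reach all pairs. Each overlap is read twice. The first readout of the references gives $\Gamma'$ and hence the coefficients (6).

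Expanding Eq. (7) gives

$$
\begin{aligned}
K&:=\operatorname{Re}\sum_j\ell_j^{-1}\big\langle b_j(|v\rangle\langle v|)\,\big|\,b_j(|w\rangle\langle w|)\big\rangle\\
&=\operatorname{Re}\sum_j\frac{c_j^2}{\ell_j}\langle a_j|v\rangle\langle w|a_j\rangle\Big[\langle v|w\rangle-2\sum_i\phi_{ij}c_i\langle v|a_i\rangle\langle a_i|w\rangle\\
&\hspace{9em}+\sum_{i,k}\phi_{ij}\phi_{kj}c_ic_k\langle v|a_i\rangle\langle a_i|a_k\rangle\langle a_k|w\rangle\Big],\\
R&:=\|Qv\|^2=\langle v|v\rangle-2\sum_ic_i\langle v|a_i\rangle\langle a_i|v\rangle+\sum_{i,k}c_ic_k\langle v|a_i\rangle\langle a_i|a_k\rangle\langle a_k|v\rangle .
\end{aligned}
$$

The score of the block is

$$
Z=4\xi\xi'K+2t\sum_jc_j\langle a_j|a_j\rangle+2\operatorname{Re}R, \tag{11}
$$

with the overlaps replaced by readouts. We use the first readout for $\langle a_i|v\rangle$ and $\langle a_i|w\rangle$. We use the second for $\langle v|a_i\rangle$, $\langle w|a_i\rangle$ and $\langle a_i|a_k\rangle$.

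The factors in each product are then independent, so shot noise introduces no bias. Moreover, $\mathbb E[2\xi|v\rangle\langle v|]=\Delta$ and $\mathbb E|v\rangle\langle v|=\tau$. Given the references and $\Gamma'$, the mean of $Z$ is therefore $W$, and

$$
D\le\mathbb EZ\qquad\text{at every level of shot noise.} \tag{12}
$$

## 4. Results

### 4.1 Tightness

Define the effective number of modes $d_t=\operatorname{Tr}\,\tau(\tau+t)^{-1}\le1/t$. Since $\tau$ has finite trace, $td_t\to0$ as $t\to0$. For example, $td_t$ is at most $t\operatorname{rank}\tau$, and it is $O(t\log(1/t))$ for a geometric spectrum.

**Result 3.** Let $u=t$, and let $\beta$ be the probability that $\|\Gamma'-\Gamma\|>\delta$. Then

$$
D\le\mathbb EZ\le\gamma\,(2D+4td_t)+20\beta t^{-4},\qquad
\gamma=\Big(1+\sqrt{\tfrac{d_t}{mt}}\Big)^2\Big(1+\sqrt{\tfrac{2\delta}{t}}\Big)^2 . \tag{13}
$$

One has $\beta\le\nu^2/\delta^2$. For exact readout one may take $\delta=\beta=0$.

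The proof is in Appendix C. Mixedness affects the resources needed, but it leaves no floor in the bound. In particular, a transmitter with $\rho=\sigma$ can be certified to any accuracy, whatever its HOM visibility.

### 4.2 Finite data

Let $\bar Z$ and $\hat s^2$ be the sample mean and unbiased sample variance of $N\ge2$ blocks. The parameters are fixed in advance.

**Result 4.** For any $\nu\le1$, with probability at least $1-p_{\rm f}$,

$$
D\le\bar Z+\frac{90}{u^4\sqrt{Np_{\rm f}}}. \tag{14}
$$

For exact readout with $\delta=0$, put $L=2/t+2tm+2$. With probability at least $1-p_{\rm f}$,

$$
D\le\bar Z+\sqrt{\frac{2\hat s^2\ln(2/p_{\rm f})}{N}}+\frac{7L\ln(2/p_{\rm f})}{3(N-1)} . \tag{15}
$$

The proof is in Appendix D. Neither bound uses $d_t$ or any other knowledge of the mode structure.

Results 3 and 4 combine as follows. For $\eta,\varepsilon\in(0,1]$, choose

$$
u=t,\quad m\ge\frac{d_t}{\eta^2t},\quad \delta=\frac{\eta^2t}2,\quad \nu^2\le\frac{\varepsilon\delta^2t^4}{20},\quad N\ge\frac{8100}{p_{\rm f}\varepsilon^2t^8}.
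$$

With probability at least $1-p_{\rm f}$, the value reported in Eq. (14) then lies between $D$ and $(1+\eta)^4(2D+4td_t)+3\varepsilon$. All these resources are polynomial in $1/t$, $1/\eta$, $1/\varepsilon$ and $1/p_{\rm f}$.

### 4.3 Pulses with jitter

Far fewer references suffice when the mixedness comes from jitter. Consider Gaussian pulses with a fixed chirp and intensity, displaced randomly in time and frequency. Their mode functions are the coherent states $|z\rangle$ of an auxiliary oscillator, with $|\langle z|z'\rangle|^2=e^{-|z-z'|^2}$.

Let the transmitter emit the mode $|x\rangle\otimes|z\rangle$, where $x$ is one of the four BB84 states. Let $z$ be a centered Gaussian variable, independent of $x$, with $\mathbb E|z|^2=\kappa>0$. We compare the two bases using $m=4k$ references, $k$ for each state. The model serves only to predict the outcome, since the validity of the test does not depend on it.

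**Result 5.** For exact readout and $\delta=0$,

$$
\limsup_{u\to0}\mathbb EZ\le2tm+2r_k,\qquad r_k\le2^{-k}+2\exp\!\Big(-\frac{k}{8e\kappa}\Big). \tag{16}
$$

For circularly symmetric jitter, $V=1/(2+4\kappa)$ and $r_k\le e\kappa^k$.

The proof is in Appendix E. For circularly symmetric jitter with $V=0.3$ we have $\kappa=1/3$, so the limiting bound as $t\to0$ is at most $2e\,3^{-k}$.

### 4.4 Use in the decoy BB84 protocol

Let $F_1$ be the fidelity between the normalized single-photon states of the two bases. The inequality of arithmetic and geometric means gives $1-F_1\le D/\sqrt{\operatorname{Tr}\rho\operatorname{Tr}\sigma}$. The two traces are measured by the diagonal readouts.

Suppose that the receiver's detection probability does not depend on its basis, and that both single-photon yields are at least $Y_1$. In the asymptotic limit, the quantum-coin inequality [3–5] relates the phase error rate $e_{\rm ph}$ to the bit error rate $e_{\rm b}$ in the other basis:

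$$
\sqrt{e_{\rm ph}e_{\rm b}}+\sqrt{(1-e_{\rm ph})(1-e_{\rm b})}\ge1-\frac{1-F_1}{Y_1}. \tag{17}
$$

For $e_{\rm b}=0$, this gives $e_{\rm ph}<1/2$ when $Y_1>(2+\sqrt2)(1-F_1)$. Table 1 evaluates the condition.

**Table 1.** Limiting bounds for the circularly symmetric jitter model with $V=0.3$. The entries assume unlimited data and exact readout. The last column is the loss $-10\log_{10}Y_1$ up to which Eq. (17) gives $e_{\rm ph}<1/2$ at $e_{\rm b}=0$.

| Test | Bound on $1-F_1$ | Loss |
|---|---|---|
| Two-pulse visibilities | 0.225 | 1.1 dB |
| $m=20$ | $2.3\times10^{-2}$ | 11 dB |
| $m=40$ | $9.3\times10^{-5}$ | 35 dB |
| $m=60$ | $3.8\times10^{-7}$ | 58 dB |

The test also applies to $n$-photon components at two intensities, each divided by its nominal Poisson weight. For any detection operator $0\le E\le1$, Appendix A gives

$$
\big|\sqrt{\operatorname{Tr}E\rho}-\sqrt{\operatorname{Tr}E\sigma}\big|\le\sqrt{2D}. \tag{18}
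$$

Constraints of this kind replace the equality of yields in decoy analyses of leaky sources [6].

## 5. Discussion

The visibility comparison of Ref. [11] becomes a quantitative certificate once one further number is measured. Let $r$ be the mean squared distance of a test pulse from the span of $m$ references. For exact readout, Eq. (C2) bounds the first term of $W$ by $\|\Delta\|_2^2/(4t)$. Letting $u\to0$, optimizing $t$ and using Eq. (4) gives

$$
1-F\le2\sqrt{m\,(V_{++}+V_{--}-2V_{+-})}+2r . \tag{19}
$$

This resembles the norm inequality for low-rank states [18], with a measured quantity in place of the rank assumption.

The factor of two in Result 3 can be removed at the price of slower convergence. Form operators $A_\pm$ as in Section 2.3 from $m$ pulses of each label, and choose a unitary $U$ from the first readout. The quantity $\frac12\|A_+-A_-U\|_2^2$ is linear in the overlaps, so the second readout estimates it without bias.

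This quantity is at least $D(A_+A_+^\dagger,A_-A_-^\dagger)$, with equality for the best $U$. By joint convexity of $D$, its mean is at least $D(\rho,\sigma)$. With exact readout and the best $U$, the mean converges to $D(\rho,\sigma)$. Indeed, the empirical operators converge in trace norm, and $\sqrt{2D}$ is a metric bounded by $\|\rho-\sigma\|_1^{1/2}$.

However, for identical sources with two equally likely orthogonal modes, this simpler bound has mean at least $1/(4m)$. In contrast, the first term of Eq. (8) vanishes whenever $\rho=\sigma$, which is what permits the exponential convergence in Result 5.

The method has the following limitations.

- **Apparatus.** It needs phase-stable interferometers and access to bright light. Systematic interferometer errors are not covered by Eq. (12) and must be bounded separately.
- **Source.** It assumes independent, phase-randomized mixtures of coherent states. It does not address Trojan-horse attacks or radiation outside the detector band.
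- **Cost.** The constants for noisy readout are conservative. The entries of Table 1 are limits, and approaching them requires small $u$ and correspondingly bright pulses. Result 1 shows that the $N^{-1/2}$ rate at fixed block length and some dependence on the number of modes are unavoidable. We have not determined the optimal trade-off between $m$, $N$ and brightness.

## 6. Conclusion

Two-pulse HOM visibilities cannot separate harmless mixedness from a side channel. Interference with further pulses from the same transmitter can. The resulting score bounds the infidelity of each photon-number component without assumptions on purity or dimension, remains valid under shot noise, and converges to within a factor of two of the true value. Low HOM visibility therefore does not, in principle, prevent a transmitter from being certified.

## Appendix A. Variational bounds on the infidelity

Equation (3) is the operator form of the classical comparison between Hellinger distance and triangular discrimination. We use two known formulas.

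- Alberti's formula [19] states that $F=\inf_X\frac12(\operatorname{Tr}\rho X+\operatorname{Tr}\sigma X^{-1})$, over bounded, positive, invertible $X$.
- Uhlmann's theorem [20] states that $2D=\inf\|f-g\|_2^2$, over Hilbert–Schmidt operators with $ff^\dagger=\rho$ and $gg^\dagger=\sigma$.

Given $X$, put $H=(1-X)(1+X)^{-1}$, so that $\|H\|\le1$. The inequality $2\sqrt x\le1+x$ gives $(1-H)^2\le X$ and $(1+H)^2\le X^{-1}$. Hence

$$
\operatorname{Tr}\tau-\tfrac12(\operatorname{Tr}\rho X+\operatorname{Tr}\sigma X^{-1})\le\operatorname{Tr}H\Delta-\operatorname{Tr}H^2\tau ,
$$

which proves the first part of Eq. (3).

Next put $q=(f+g)/2$. Then $\Delta=(f-g)q^\dagger+q(f-g)^\dagger$ and $qq^\dagger\le\tau$. Thus

$$
\operatorname{Tr}H\Delta\le\|Hq\|_2^2+\|f-g\|_2^2\le\operatorname{Tr}H^2\tau+\|f-g\|_2^2,
$$

which proves the second part. Equation (18) follows from $\big|\|\sqrt Ef\|_2-\|\sqrt Eg\|_2\big|\le\|f-g\|_2$.

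## Appendix B. Proof of Result 1

We follow Paninski's method [21]. Changing the signs $\varsigma$ only permutes the modes. The statistics of a block are therefore unchanged if $\varsigma$ is drawn uniformly and afresh for that block.

Revealing the mode index of every pulse can only help the test. For any labels in a block of $M$ pulses, the second moment of the likelihood ratio relative to $\theta=0$ is

$$
\mathbb E\Big[1+\frac{2(1-a)\theta^2}{d}\sum_{j=1}^{d/2}\epsilon_j\Big]^M\le\exp\frac{M^2(1-a)^2\theta^4}{d}.
$$

Here the $\epsilon_j$ are independent uniform signs, and we used $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$.

Since $(1-a)\theta^2\le2D$, the relative entropy per block is at most $4M^2D^2/d$. The chain rule and Pinsker's inequality bound the total variation distance after $N$ blocks by $MD\sqrt{2N/d}$, even if the blocks are chosen adaptively. This distance must be at least $1/3$. ∎

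## Appendix C. Proof of Result 3

**Exact coefficients.** Suppose first that $\Gamma'+\delta=\Gamma$, with any $u\le t$. Then $a_j=\sqrt{s_j}\,|j\rangle$ for eigenvectors $|j\rangle$ of $S$, and $Q=u(S+u)^{-1}$. Complete these eigenvectors to a basis, with $s_i=0$ on the kernel. Equation (7) gives

$$
\langle i|b_j(Y)\rangle=c_j\sqrt{s_j}\,(1-\phi_{ij}p_i)\,Y_{ij}.
$$

Put $x_{ij}=p_i+p_j-p_ip_j$. From $h_i=s_i+2tp_i$ and $up_i=s_i(1-p_i)$ we obtain

$$
p_j(h_i+h_j)(1-\phi_{ij}p_i)=p_j(up_i+s_j+2tx_{ij})=x_{ij}h_j . \tag{C1}
$$

Therefore $|\langle i|b_j\rangle|^2/\ell_j=|Y_{ij}|^2x_{ij}^2h_j/(h_i+h_j)^2$, where terms with $h_i+h_j=0$ vanish.

Since $x_{ij}\le\min(1,p_i+p_j)$, we have $h_i+h_j\ge x_{ij}^2(s_i+s_j+2t)$. Symmetrizing in $i$ and $j$ gives

$$
\sum_j\frac{\|b_j(Y)\|^2}{\ell_j}\le\sum_{i,j}\frac{|Y_{ij}|^2}{2(s_i+s_j+2t)}=\sup_H\left[\operatorname{Tr}HY-\operatorname{Tr}H^2(S+t)\right]. \tag{C2}
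$$

The supremum is over Hermitian Hilbert–Schmidt operators, and it is attained at $H_{ij}=Y_{ij}/(s_i+s_j+2t)$.

Now let $u=t$, and suppose that $\tau+t\le g(S+t)$ for a number $g\geq1$. Rescaling $H$ by $g$ and applying Eq. (3) bounds (C2) by $2gD$ for $Y=\Delta$. Also,

$$
\operatorname{Tr}Q\tau Q\le t\operatorname{Tr}\tau(S+t)^{-1}\le gtd_t .
$$

The first and third terms of $W$ thus sum to at most

$$
g\,(2D+2td_t). \tag{C3}
$$

**The constant $g$.** Let $y=\|(\tau+t)^{-1/2}(\tau-S)\|_2/\sqrt t$. For any vector $\psi$, the Cauchy–Schwarz inequality and $t\le S+t$ give

$$
\langle\psi|\tau-S|\psi\rangle\le y\sqrt{\langle\psi|\tau+t|\psi\rangle\langle\psi|S+t|\psi\rangle}.
$$

The ratio $\zeta^2=\langle\psi|\tau+t|\psi\rangle/\langle\psi|S+t|\psi\rangle$ therefore satisfies $\zeta^2\le1+y\zeta$, which implies $\zeta\le1+y$. We may take $g=(1+y)^2$.

Independence of the references and $\|v_j\|\le1$ give

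$$
\mathbb Ey^2\le\frac1{tm^2}\sum_j\mathbb E\langle v_j|(\tau+t)^{-1}|v_j\rangle=\frac{d_t}{mt}. \tag{C4}
$$

**Noisy coefficients.** Suppose that $\|\Gamma'-\Gamma\|\le\delta$. Then $0\le\Gamma'+\delta-\Gamma\le2\delta$. Enlarge the space by $\mathbb C^m$, and define

$$
\tilde A=A\oplus(\Gamma'+\delta-\Gamma)^{1/2},\qquad \tilde S=\tilde A\tilde A^\dagger ,
$$

where the two blocks of $\tilde A$ share the domain $\mathbb C^m$. Since $\tilde A^\dagger\tilde A=\Gamma'+\delta$, the coefficients (6) are exact for $\tilde A$.

The actual vectors $b_j$ and $Qv$ are the projections onto the original space of those built from $\tilde A$. Their norms are therefore no larger.

For every $\psi$ in the enlarged space, $\|A^\dagger\psi\|\le\|\tilde A^\dagger\psi\|+\sqrt{2\delta}\|\psi\|$. This implies

$$
S+t\le(1+\sqrt{2\delta/t})^2(\tilde S+t).
$$

So the bound (C3) holds with $g=(1+y)^2(1+\sqrt{2\delta/t})^2$, and Eq. (C4) gives $\mathbb Eg\le\gamma$.

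For the second term of $W$,

$$
\operatorname{Tr}\Pi=\operatorname{Tr}\Gamma(\Gamma'+\delta+t)^{-1}\le\operatorname{Tr}S(S+t)^{-1}.
$$

By concavity of this trace function, the mean of the right side is at most $d_t$. The event $\|\Gamma'-\Gamma\|\le\delta$ thus contributes at most $\gamma(2D+4td_t)$ to $\mathbb EW$.

**The remaining event.** We always have $c_j\le1/t$, $\|A\|\le1$ and $\|Q\|\le1/t$. These give

$$
\sum_j\|b_j(|v\rangle\langle v|)\|^2\le t^{-2}(1+1/t)^2\le4t^{-4}.
$$

Using $\Delta=\mathbb E[2\xi|v\rangle\langle v|]$ and convexity, we find $W\le16t^{-4}+2+2t^{-2}\le20t^{-4}$.

Finally, $\mathbb E\|\Gamma'-\Gamma\|_2^2\le\nu^2$, so Markov's inequality gives $\beta\le\nu^2/\delta^2$. ∎

## Appendix D. Proof of Result 4

Condition on the pulses and on $\Gamma'$, and let $\nu\le1$. Each of the following readouts has root-mean-square (rms) norm at most $\sqrt2$:

- the scalars $\langle v|v\rangle$ and $\langle v|w\rangle$;
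- the vectors $(\langle a_j|v\rangle)_j$ and $(\langle a_j|w\rangle)_j$;
- the matrix $(\langle a_i|a_k\rangle)_{ik}$, in Hilbert–Schmidt norm.

We use $c_j\le1/u$, $\ell_j\ge1$, $0\le\phi_{ij}\le1$ and the independence of the factors. The rms value of $R$, and of a common upper bound on the brackets in $K$, is at most

$$
\sqrt2+4/u+2\sqrt2/u^2\le8.25\,u^{-2}.
$$

Hence the rms value of $4K$ is at most $66u^{-4}$.

The estimate of $\operatorname{Tr}\Pi$ has mean at most $1/u$ and variance at most $2\nu^2/(mu^2)$, so its rms value is at most $2/u$. Adding the three terms of Eq. (11) gives $\sqrt{\mathbb EZ^2}\le90u^{-4}$. Chebyshev's inequality and Eq. (12) then give Eq. (14).

For exact readout, Eq. (C2) and the Cauchy–Schwarz inequality give $|4K|\le1/t$. In addition, $0\le\operatorname{Tr}\Pi\le m$ and $0\le R\le1$. The score therefore lies in an interval of length $L$.

The empirical Bernstein inequality [22, Theorem 4] states that, for independent identically distributed variables in an interval of length $L$, the mean is at most the right side of Eq. (15) with probability at least $1-p_{\rm f}$. Together with Eq. (12), this proves Eq. (15). ∎

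## Appendix E. Proof of Result 5

Here $\Delta=0$ and $\operatorname{Tr}\Pi\le m$. As $u\to0$, $Q$ decreases to the projector onto the orthogonal complement of the references.

Keeping only the $k$ references with the same $x$ as the test pulse can only increase the residual. It therefore suffices to bound the mean $r_k$ of the squared distance from $|z\rangle$ to the span of $|z_1\rangle,\dots,|z_k\rangle$. The $z_j$ are almost surely distinct.

Let $\psi$ be a unit vector orthogonal to this span. Its Bargmann function $\Psi(\zeta)=e^{|\zeta|^2/2}\langle\psi|\zeta\rangle$ is entire, has unit norm for the weight $e^{-|\zeta|^2}/\pi$, and vanishes at every $z_j$. Write $\Psi=PG$ with $P(\zeta)=\prod_j(\zeta-z_j)$.

Multiplication by $P$ is the operator $P(\hat a^\dagger)$. Normal ordering gives the Newman–Shapiro identity [23],

$$
\bar P(\hat a)P(\hat a^\dagger)=\sum_{l=0}^k\frac1{l!}P^{(l)}(\hat a^\dagger)\bar P^{(l)}(\hat a)\ge k! .
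$$

The inequality holds because every term is positive and the term $l=k$ equals $k!$.

Hence $k!\,\|G\|^2\le\|PG\|^2=1$. This inequality extends from polynomials to $G$ because Taylor truncations converge for the radial weight $(1+|\zeta|^2)^ke^{-|\zeta|^2}$. Since $|G(z)|^2e^{-|z|^2}\le\|G\|^2$, we obtain

$$
|\langle\psi|z\rangle|^2\le\frac1{k!}\prod_{j=1}^k|z-z_j|^2 .
$$

The squared distance is the supremum of the left side over $\psi$, and it is also at most 1. Averaging over the $z_j$ gives

$$
r_k\le\mathbb E\min\Big\{1,\frac{(|z|^2+\kappa)^k}{k!}\Big\}. \tag{E1}
$$

If $|z|^2+\kappa\le k/(2e)$, the fraction is at most $2^{-k}$. Every centered Gaussian with $\mathbb E|z|^2=\kappa$ satisfies $\mathbb Ee^{|z|^2/(4\kappa)}\le\sqrt2$. The opposite event thus has probability at most $\sqrt2\,e^{1/4}e^{-k/(8e\kappa)}$, which proves Eq. (16).

For circular symmetry, $|z|^2/\kappa$ is exponentially distributed with mean 1, so

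$$
\frac{\mathbb E(|z|^2+\kappa)^k}{k!}=\kappa^k\sum_{l=0}^k\frac1{l!}\le e\kappa^k .
$$

Finally, $2V=\mathbb Ee^{-|z-z'|^2}=1/(1+2\kappa)$. ∎
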